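\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}

\title{On Ramsey numbers of degenerate graphs versus cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the growth of the Ramsey number $R(H,K_n)$ for an arbitrary fixed graph $H$. If $H$ has degeneracy $d$, then a classical bound of Spencer gives $R(H,K_n)\geq n^{d/2-o(1)}$. We prove that $R(H,K_n)\leq n^{O(d\log \Delta)}$, where $\Delta$ is the maximum degree of $H$. This determines the exponent of every graph up to a factor $O(\log\Delta)$, and improves exponentially the dependence on $\Delta$ in the recent bound $n^{O(\Delta)}$ of Dragani\'c and Sudakov. The proof shows that a graph with many cliques of order $O(d\log\Delta)$ contains $H$, so it also bounds the $q$-colour Ramsey number of $H$ by $2^{O_q(d\log\Delta)}v(H)$. In addition, we prove that $R(H,K_n)=O(n^{2\Delta+1})$, where the exponent is best possible up to a factor $2+o(1)$.
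\end{abstract}

\section{Introduction}
Given graphs $H$ and $F$, we write $R(H,F)$ for the least $N$ such that every $H$-free graph on $N$ vertices has a copy of $F$ in its complement. A basic problem of Ramsey theory is to find, for a fixed graph $H$, the \emph{Ramsey exponent}
\[
\rho(H):=\inf\{k: R(H,K_n)=O(n^k)\}.
\]
For complete graphs the answer is now known. Erd\H{o}s and Szekeres \cite{ES} proved that $R(K_s,K_n)\leq n^{s-1}$, and Brada\v{c} \cite{Bradac} recently showed that $\rho(K_s)=s-1$.

For general graphs, it is not even known which parameter of $H$ governs the order of magnitude of $\rho(H)$. Recall that $H$ is \emph{$d$-degenerate} if each of its subgraphs has a vertex of degree at most $d$, and that the least such $d$ is the \emph{degeneracy} of $H$. By the probabilistic construction of Spencer \cite{Spencer}, $\rho(H)$ is at least the $2$-density $m_2(H)$,\footnote{That is, the largest value of $(e(H')-1)/(v(H')-2)$ among subgraphs $H'\subseteq H$ with $v(H')\geq 3$.} and hence at least half the degeneracy. As for upper bounds, Brada\v{c}, Gishboliner and Sudakov \cite{BGS} proved that $\rho(H)$ is at most the treewidth of $H$. Extending work of Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS}, they also posed the following conjecture and proved it for $k=3$.

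\begin{conjecture}[\cite{BGS}]\label{conj:e-v}
If $H$ is connected and $e(H)-v(H)\leq\binom{k+1}{2}-2$, then $R(H,K_n)=O(n^k)$.
\end{conjecture}

Both the treewidth and $e(H)-v(H)$ can be large for very sparse graphs. Alon, Krivelevich and Sudakov \cite{AKS} showed that $\rho(H)=O(\Delta^2)$ if $H$ has maximum degree $\Delta$, and conjectured that $\rho(H)=O(\Delta)$. Very recently, Dragani\'c and Sudakov \cite{DS} proved this conjecture, with the bound $\rho(H)\leq 8\Delta-2$. This settles the order of magnitude of $\rho(H)$ for nearly regular graphs. In general, however, $\Delta$ can be much larger than the degeneracy $d$. In terms of $d$, the construction of Chen and Lin \cite{CL} for diagonal Ramsey numbers leads to $\rho(H)=O(d\cdot\chi(H))$, which is quadratic in $d$ in the worst case.

Our main result is a bound which is linear in the degeneracy and only logarithmic in the maximum degree.

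\begin{theorem}\label{thm:main}
Let $H$ be a $d$-degenerate graph with $h$ vertices and maximum degree $\Delta\geq 2$. Then $R(H,K_n)\leq h\cdot n^{O(d\log\Delta)}$ for all $n\geq 2$, where the implied constant is absolute. In particular,
\[
m_2(H)\leq\rho(H)\leq O(\log\Delta)\cdot m_2(H).
\]
\end{theorem}

Thus the random construction gives the right exponent for every graph, up to a factor $O(\log\Delta)$. For example, if $H$ contains $K_{d+1}$ and $d^2\leq\Delta\leq d^{100}$, then both of the previous bounds have order at least $d^2$, whereas we now have $d\leq\rho(H)\leq O(d\log d)$.

The key result of \cite{DS} is that a graph with many cliques of order $4\Delta$ contains all graphs of maximum degree $\Delta$ which are not too large. We deduce Theorem \ref{thm:main} from the fact that cliques of order $O(d\log\Delta)$ already suffice.

\begin{theorem}\label{thm:cliques}
Let $d,\Delta,h\geq 1$ be integers, let $\gamma>0$, and put $s:=40d(\lceil\log\Delta\rceil+3)$. Let $G$ be a graph on $N\geq 32\Delta h\gamma^{-4}$ vertices with at least $(\gamma N)^s$ cliques of order $s$. Then $G$ contains every $d$-degenerate graph with $h$ vertices and maximum degree at most $\Delta$.
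\end{theorem}

Theorem \ref{thm:cliques} also applies to the $q$-colour Ramsey number $R_q(H)$, which is the least $N$ such that every $q$-colouring of the edges of $K_N$ has a monochromatic copy of $H$. Lee \cite{Lee} proved that $R_2(H)=O_d(h)$ for $d$-degenerate graphs on $h$ vertices, and Sudakov \cite{Sudakov} conjectured that $R_2(H)\leq 2^{O(d)}h$. For fixed $q$, it is known that $R_q(H)\leq 2^{O(\Delta)}h$ \cite{DS} and that $R_q(H)\leq 2^{O(d\cdot\chi(H))}h$ \cite{CL}. We obtain the conjectured bound, for any number of colours, up to a factor $\log\Delta$ in the exponent.

\begin{corollary}\label{cor:multicolour}
Let $H$ be a $d$-degenerate graph with $h$ vertices and maximum degree $\Delta\geq 2$. Then $R_q(H)\leq q^{O(qd\log\Delta)}h$ for every $q\geq 2$.
\end{corollary}

For nearly regular graphs, Theorem \ref{thm:main} does not improve on \cite{DS}. Our next result does, by making direct use of the absence of large independent sets.

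\begin{theorem}\label{thm:max degree}
Let $H$ be a graph with $h$ vertices and maximum degree $\Delta\geq 1$. Then $R(H,K_n)\leq 4\Delta h\cdot(2n)^{2\Delta+1}$.
\end{theorem}

Since $\rho(K_{\Delta+1})=\Delta$, the exponent is optimal up to a factor $2+o(1)$. Finally, Theorem \ref{thm:main} shows that a counterexample to Conjecture \ref{conj:e-v} would have to contain a subgraph of minimum degree $\Omega(k/\log k)$.

\begin{corollary}\label{cor:e-v}
For $k\geq 2$, Conjecture \ref{conj:e-v} holds for all graphs of degeneracy at most $k/(1200\log k)$. In particular, for each fixed $t$ and all large $k$, it holds for all $K_{t,t}$-free graphs.
\end{corollary}

We stress that we do not settle Conjecture \ref{conj:e-v} in full, and that we were unable to remove the factor $\log\Delta$ from Theorem \ref{thm:main}.

Our proofs build on the method of Dragani\'c and Sudakov \cite{DS}, who embed a graph in rounds guided by the vertices of a clique. From Chen and Lin \cite{CL} we take the idea of cutting a random clique into blocks and working in the common neighbourhood of all blocks but one. The main new ingredient is a decomposition of degenerate graphs (Lemma \ref{lem:layering}) which lets us reuse $O(\log\Delta)$ blocks cyclically, however large $H$ is.

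In Section \ref{sec:prelim} we prove this decomposition and state two other simple lemmas. Section \ref{sec:cliques} contains the proof of Theorem \ref{thm:cliques}, from which we derive Theorem \ref{thm:main} and Corollary \ref{cor:multicolour}. Theorem \ref{thm:max degree} is proved in Section \ref{sec:max degree} and Corollary \ref{cor:e-v} in Section \ref{sec:e-v}. We end with some remarks and open problems. All logarithms are to base $2$. For a set or sequence $x$ of vertices of a graph $G$, we denote by $N(x)$ the set of their common neighbours, with $N(\emptyset)=V(G)$. The empty sequence counts as an initial segment of every sequence.

\section{Preliminary Lemmas}\label{sec:prelim}

We will embed $H$ layer by layer, using a partition of the following kind.

\begin{definition}\label{def:layering}
A \emph{$(D,K)$-layering} of a graph $H$ is an ordered partition $V(H)=V_1\cup\dots\cup V_p$ into \emph{layers}, together with a colouring of the layers by at most $K$ colours, such that:
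\begin{enumerate}[label=(\alph*)]
\item for every $j$, each vertex of $V_j$ has at most $D$ neighbours in $V_1\cup\dots\cup V_j$;
\item no edge of $H$ joins two different layers of the same colour.
\end{enumerate}
\end{definition}

Note that edges inside a layer are allowed. A graph of maximum degree $\Delta$ has a $(\Delta,1)$-layering with a single layer. A $d$-degenerate graph $H$ has a $(d,\chi(H))$-layering whose layers are single vertices. Repeatedly removing all vertices of degree less than $4d$, as in \cite{Lee}, gives a $(4d,O(\log v(H)))$-layering. In this last partition an edge may join any two layers, so the number of colours grows with $v(H)$. The next lemma avoids this by making all edges short. Its layers are the level sets of a weight function which varies slowly along edges.

\begin{lemma}\label{lem:layering}
Let $d,\Delta\geq 1$. Every $d$-degenerate graph $H$ with maximum degree at most $\Delta$ has a $(5d,\lceil\log\Delta\rceil+3)$-layering.
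\end{lemma}
\begin{proof}
As $H$ is $d$-degenerate, we can orient its edges so that every vertex has out-degree at most $d$. We claim that there is a function $w:V(H)\to[1,\infty)$ such that for every vertex $v$,
\begin{equation}\label{eq:weights}
w(v)=1+\frac{1}{4\Delta}\sum_{u:\,uv\in E(H)}w(u)+\frac{1}{2d}\sum_{u:\,u\to v}w(u).
\end{equation}
Indeed, \eqref{eq:weights} has the form $w=\mathbf{1}+Aw$ for a non-negative matrix $A$. The entries in the column of a vertex $u$ sum to at most $\frac{\Delta}{4\Delta}+\frac{d}{2d}=\frac34$. Hence the series $\sum_{i\geq 0}A^i\mathbf{1}$ converges, and its sum is the required function.

Define the \emph{level} of $v$ to be $\ell(v):=\lfloor\log w(v)\rfloor$. Our layers are the non-empty level sets, listed in decreasing order of level. Put $K:=\lceil\log\Delta\rceil+3$, and colour each layer by the residue of its level modulo $K$.

To check (a), fix a vertex $v$. Every $u$ with $\ell(u)\geq\ell(v)$ satisfies $w(u)>w(v)/2$. By \eqref{eq:weights}, the in-neighbours of $v$ have total weight less than $2d\cdot w(v)$, so fewer than $4d$ of them have level at least $\ell(v)$. Since $v$ has at most $d$ out-neighbours, (a) holds with $D=5d$.

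To check (b), let $uv\in E(H)$. By \eqref{eq:weights}, we have $w(u)<4\Delta\cdot w(v)$, so $\ell(u)-\ell(v)<\log(4\Delta)+1\leq K$. By symmetry, $|\ell(u)-\ell(v)|<K$. So if the levels of $u$ and $v$ are congruent modulo $K$, then they are equal.
\end{proof}

During an embedding, the images of the neighbours of a vertex are chosen one at a time, and we will need them to avoid a small family of bad tuples. We use the following device, in the form in which it appears in \cite{DS}.

\begin{lemma}\label{lem:safe}
Let $V$ be a finite set, let $0<\theta\leq|V|$, and let $\mathcal{B}\subseteq V^D$ satisfy $|\mathcal{B}|<\theta^D$. Call a sequence $x\in V^j$, $0\leq j\leq D$, \emph{safe} if it is an initial segment of fewer than $\theta^{D-j}$ members of $\mathcal{B}$. Then:
\begin{enumerate}
\item The empty sequence is safe.
\item If $x$ is safe and has length less than $D$, then $(x,v)$ is safe for all but fewer than $\theta$ elements $v\in V$.
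\item Every safe sequence is an initial segment of some member of $V^D\setminus\mathcal{B}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 is the assumption on $|\mathcal B|$. Let $x$ be a safe sequence of length $j$. Each $v$ for which $(x,v)$ is not safe accounts for at least $\theta^{D-j-1}$ members of $\mathcal{B}$ starting with $x$, and different $v$ account for different members. This gives Item 2. Item 3 holds because $x$ has $|V|^{D-j}\geq\theta^{D-j}$ extensions of length $D$.
\end{proof}

The last lemma is the only place where the proof of Theorem \ref{thm:max degree} uses the independence number.

\begin{lemma}\label{lem:greedy colouring}
Let $G$ be a graph with no independent set of size $n$, let $M$ be a positive integer, and let $X\subseteq V(G)$. If $X$ can be ordered so that each vertex has fewer than $M$ neighbours later in the order, then $|X|\leq nM$.
\end{lemma}
\begin{proof}
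Colouring greedily in the reverse order partitions $X$ into at most $M$ independent sets.
\end{proof}

\section{Proof of Theorem \ref{thm:cliques}}\label{sec:cliques}

We start with an outline. In \cite{DS}, a graph of maximum degree $D$ is embedded in $4D$ rounds with the help of a clique $t_1,\dots,t_{4D}$. The vertices placed in round $i$ are adjacent to $t_{i+1},\dots,t_{4D}$. This ensures that in round $i$, the vertex $t_i$ is a possible image for every vertex which is still waiting. For a typical clique, $t_i$ is then one of many possible images in most rounds. Each round uses up one vertex of the clique, so running this procedure for one layer after another would require a clique whose order grows with the number of layers.

To avoid this, we take a clique which has one block of order $4D$ for each \emph{colour} of a $(D,K)$-layering. A layer of colour $c$ uses up the block of colour $c$, but its vertices remain adjacent to all other blocks. When we reach the next layer of colour $c$, none of its previously embedded neighbours has colour $c$, so the whole block is available again. A single choice of the clique serves all layers at once, because the bad tuples are defined in terms of $G$ and the clique alone. This gives the following lemma.

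\begin{lemma}\label{lem:embedding}
Let $D,K,\Delta\geq 1$, and let $H$ be a graph with $h$ vertices and maximum degree at most $\Delta$ which has a $(D,K)$-layering. Put $s:=8DK$. If $G$ is a graph on $N\geq 16\sqrt{K\Delta}\cdot h\gamma^{-4}$ vertices with at least $(\gamma N)^s$ cliques of order $s$, where $\gamma>0$, then $G$ contains a copy of $H$.
\end{lemma}
\begin{proof}
Put $b:=4D$, so that $s=2Kb$, and put $\theta:=h/\Delta$. Note that $\gamma\leq 1$, and hence $\theta\leq N$. Let $\kappa_j$ be the number of ordered $j$-cliques in $G$. Since $\kappa_{Kb}\leq N^{Kb}$, we have
\[
\prod_{j=K+1}^{2K}\frac{\kappa_{jb}}{\kappa_{(j-1)b}}=\frac{\kappa_{2Kb}}{\kappa_{Kb}}\geq(\gamma^2N)^{Kb}.
\]
Hence there is $m>Kb$ such that
\begin{equation}\label{eq:ratio}
\kappa_m\geq(\gamma^2N)^b\cdot\kappa_{m-b}>0.
\end{equation}

Let $T$ be an ordered $m$-clique. Split its first $Kb$ vertices into $K$ consecutive blocks, and denote the $c$-th block by $(t^c_1,\dots,t^c_b)$. For $c\in[K]$ and $i\in[b]$, let
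\[
U^c_i:=N\big(T\setminus\{t^c_1,\dots,t^c_i\}\big).
\]
The following two properties are immediate from the definition.
\begin{enumerate}[label=(P\arabic*)]
\item $t^c_i\in U^c_i$.
\item Every vertex of $U^{c'}_{i'}$ is adjacent to $t^c_i$, provided that $c'\neq c$ or $i'<i$.
\end{enumerate}
We say that a tuple $y\in V(G)^D$ is \emph{blocked at $(c,i)$} if it has an initial segment $x$ such that
\[
t^c_i\in U^c_i\cap N(x)\qquad\text{and}\qquad|U^c_i\cap N(x)|<2h.
\]
Call $y$ \emph{bad} if there is $c\in[K]$ such that $y$ is blocked at $(c,i)$ for at least $3D$ values of $i$. Let $\mathcal{B}(T)$ be the set of bad tuples.

\begin{claim}\label{claim:good clique}
There is an ordered $m$-clique $T$ with $|\mathcal{B}(T)|<\theta^D$.
\end{claim}
\begin{proof}
Fix $y\in V(G)^D$, $c\in[K]$ and a set $I\subseteq[b]$ of size $3D$. We count the ordered $m$-cliques $T$ for which $y$ is blocked at $(c,i)$ for all $i\in I$. There are at most $\kappa_{m-b}$ choices for the part of $T$ outside the $c$-th block. We then choose $t^c_b,t^c_{b-1},\dots,t^c_1$, in this order. When we come to $t^c_i$, the set $U^c_i$ is already determined. As $x$ runs over the initial segments of $y$, the sets $U^c_i\cap N(x)$ form a chain, so the union of those of size less than $2h$ also has size less than $2h$. Hence there are fewer than $2h$ choices for $t^c_i$ if $i\in I$. For each of the other $D$ indices there are at most $N$ choices. This gives at most $\kappa_{m-b}(2h)^{3D}N^D$ cliques.

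There are $N^D$ choices for $y$, $K$ choices for $c$ and at most $2^{4D}$ choices for $I$. By \eqref{eq:ratio}, the average of $|\mathcal{B}(T)|$ over all ordered $m$-cliques $T$ is therefore at most
\[
\frac{K\cdot 2^{4D}(2h)^{3D}N^{2D}}{(\gamma^2N)^{4D}}=K\left(\frac{128h^3}{\gamma^8N^2}\right)^D\leq K\left(\frac{h}{2K\Delta}\right)^D<\theta^D,
\]
where the first inequality uses $\gamma^8N^2\geq 256K\Delta h^2$.
\end{proof}

Fix such a clique $T$, and define safe sequences as in Lemma \ref{lem:safe} with $\mathcal{B}=\mathcal{B}(T)$. Let $V_1,\dots,V_p$ be the layers of $H$, coloured by elements of $[K]$. We embed the layers in this order. At any moment, the \emph{list} $x_v$ of an unembedded vertex $v$ is the sequence of images of its embedded neighbours, in the order in which they were embedded. We will maintain that all lists are safe. This holds at the start, by Item 1 of Lemma \ref{lem:safe}.

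Suppose that $V_1,\dots,V_{j-1}$ have been embedded, and let $c$ be the colour of $V_j$. We treat $V_j$ in rounds $i=1,\dots,b$. At the start of round $i$, call an unembedded vertex $v\in V_j$ \emph{active} if $|U^c_i\cap N(x_v)|\geq 2h$. Choose a maximal independent set in the subgraph of $H$ induced by the active vertices. We embed the members $v$ of this set one by one, each into $U^c_i\cap N(x_v)$. As the set is independent, the lists of its members do not change during the round.

Let us check that a suitable image for $v$ exists. Let $u$ be an unembedded neighbour of $v$. Then $u$ lies in $V_j\cup\dots\cup V_p$, whereas $v$ and all embedded neighbours of $u$ lie in $V_1\cup\dots\cup V_j$. By Definition \ref{def:layering}(a), the list $x_u$ has length less than $D$. So by Item 2 of Lemma \ref{lem:safe}, fewer than $\theta$ images of $v$ would make the list of $u$ unsafe. Over all $u$, this rules out at most $\Delta\theta=h$ vertices. Also, fewer than $h$ vertices of $G$ are already in use. As $v$ is active, we can map it to an unused vertex of $U^c_i\cap N(x_v)$ while keeping all lists safe.

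It remains to show that all of $V_j$ is embedded after round $b$. Suppose that some $v\in V_j$ is not. By maximality, in each round in which $v$ was active, one of its neighbours in $V_j$ was embedded. This happens at most $D$ times, so $v$ was inactive in at least $3D$ rounds. Let $i$ be such a round, and let $x$ be the list of $v$ at the start of it. Then $|U^c_i\cap N(x)|<2h$. Each entry of $x$ is the image of a neighbour $u$ of $v$. If $u\in V_j$, then this entry lies in $U^c_{i'}$ for some $i'<i$. If $u$ belongs to an earlier layer, then this layer has a colour $c'\neq c$ by Definition \ref{def:layering}(b), and the entry lies in $U^{c'}_{i'}$ for some $i'$. In both cases the entry is adjacent to $t^c_i$, by (P2). Together with (P1), this gives $t^c_i\in U^c_i\cap N(x)$.

Since $x$ is an initial segment of the current list $x_v$, every $D$-tuple starting with $x_v$ is blocked at $(c,i)$. This holds for at least $3D$ values of $i$, so all these tuples are bad. But $x_v$ is safe, which contradicts Item 3 of Lemma \ref{lem:safe}. Hence every layer is embedded completely. The resulting map is injective, and it preserves edges because each vertex was mapped to a common neighbour of its list.
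\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cliques}]
Let $H$ be a graph as in the statement. By Lemma \ref{lem:layering}, it has a $(D,K)$-layering with $D=5d$ and $K=\lceil\log\Delta\rceil+3$. We have $8DK=s$. Also $K\leq 4\Delta$, so $16\sqrt{K\Delta}\leq 32\Delta$. Now apply Lemma \ref{lem:embedding}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:multicolour}]
Let $s=40d(\lceil\log\Delta\rceil+3)=O(d\log\Delta)$. Suppose that $s\leq R\leq N$, and that $\mathcal{F}$ is a family of $s$-subsets of an $N$-set such that every $R$-subset contains a member of $\mathcal{F}$. Then double counting gives
\begin{equation}\label{eq:double counting}
|\mathcal{F}|\geq\binom{N}{s}\Big/\binom{R}{s}\geq(N/R)^s.
\end{equation}
Let $G$ be a graph on $N=32\Delta h\cdot n^{4s}$ vertices with no independent set of size $n$. By the Erd\H{o}s--Szekeres bound, every set of $n^s$ vertices contains an $s$-clique. So by \eqref{eq:double counting}, Theorem \ref{thm:cliques} applies with $\gamma=n^{-s}$, and we get
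\begin{equation}\label{eq:explicit}
R(H,K_n)\leq 32\Delta h\cdot n^{160d(\lceil\log\Delta\rceil+3)}.
\end{equation}
As $32\Delta\leq n^{5+\log\Delta}$, this proves the first assertion of Theorem \ref{thm:main}. For the second, take $d$ to be the degeneracy of $H$, and recall that $d/2\leq m_2(H)\leq\rho(H)$.

Next, consider a $q$-colouring of the edges of $K_N$, where $N=32\Delta h\cdot q^{4(qs+1)}$. Every set of $q^{qs}$ vertices contains a monochromatic $s$-clique. By \eqref{eq:double counting}, some colour has at least $q^{-1}(N/q^{qs})^s\geq(N/q^{qs+1})^s$ cliques of order $s$. By Theorem \ref{thm:cliques} with $\gamma=q^{-qs-1}$, this colour contains $H$. This proves Corollary \ref{cor:multicolour}.
\end{proof}

\section{Proof of Theorem \ref{thm:max degree}}\label{sec:max degree}

We make two changes to the argument for a single layer. First, the vertices embedded in round $i$ will be adjacent to $t_i$ as well. Then $t_i$ remains a possible image throughout the round, and we no longer need to embed an independent set in each round. By Lemma \ref{lem:greedy colouring}, this costs only a factor of $n$ in the probability of being blocked. Second, we choose the clique one vertex at a time as in the Erd\H{o}s--Szekeres argument, which gives a separate and sharper estimate for each round.

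\begin{proof}[Proof of Theorem \ref{thm:max degree}]
Put $k:=2\Delta+1$, $L:=4\Delta h$ and $\theta:=h/\Delta$. Let $G$ be a graph on $N=L(2n)^k$ vertices with no independent set of size $n$. We define random sets $V(G)=W_k\supseteq W_{k-1}\supseteq\dots\supseteq W_0$ with $|W_i|\geq L(2n)^i$, as follows. Given $W_{i+1}$, let $P_i$ be the set of its vertices which have at least $L(2n)^i$ neighbours in $W_{i+1}$. By Lemma \ref{lem:greedy colouring}, we have $|W_{i+1}\setminus P_i|\leq nL(2n)^i$, and so $|P_i|\geq nL(2n)^i$. Choose $t_i\in P_i$ uniformly at random and set $W_i:=W_{i+1}\cap N(t_i)$.

For $0\leq i\leq k-1$, say that $y\in V(G)^\Delta$ is \emph{blocked at $i$} if it has an initial segment $x$ such that $t_i\in N(x)$ and $|W_i\cap N(x)|<2h$. Let $\mathcal{B}$ be the set of tuples which are blocked at every $i$.

\begin{claim}\label{claim:blocked}
For every $y$ and every outcome of $t_{k-1},\dots,t_{i+1}$, the conditional probability that $y$ is blocked at $i$ is at most $\frac{1}{2\Delta}(2n)^{-i}$.
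\end{claim}
\begin{proof}
For $0\leq j\leq\Delta$, let $A_j:=W_{i+1}\cap N(y_1,\dots,y_j)$, so that $A_0\supseteq\dots\supseteq A_\Delta$. Let $X$ be the set of vertices $t$ for which there is an index $j(t)$ with $t\in A_{j(t)}$ and $|A_{j(t)}\cap N(t)|<2h$. The set $X$ is determined by $t_{k-1},\dots,t_{i+1}$, and $y$ is blocked at $i$ only if $t_i\in X$. Order $X$ by increasing $j(t)$, breaking ties arbitrarily. All vertices after $t$ in this order lie in $A_{j(t)}$, so fewer than $2h$ of them are adjacent to $t$. By Lemma \ref{lem:greedy colouring}, $|X|\leq 2hn$. The probability in question is thus at most $2hn/|P_i|\leq\frac{2h}{L}(2n)^{-i}$.
\end{proof}

Whether $y$ is blocked at $i$ depends only on $t_{k-1},\dots,t_i$, so we may multiply the bounds from Claim \ref{claim:blocked}. Since $\sum_{i=0}^{k-1}i=k\Delta$, we obtain
\[
\mathbb{E}|\mathcal{B}|\leq N^\Delta(2\Delta)^{-k}(2n)^{-k\Delta}=\frac{(4\Delta h)^\Delta}{(2\Delta)^{2\Delta+1}}=\frac{\theta^\Delta}{2\Delta}.
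\]
Fix an outcome with $|\mathcal{B}|<\theta^\Delta$. Define safe sequences as in Lemma \ref{lem:safe} with $D=\Delta$, and lists $x_v$ as in the proof of Lemma \ref{lem:embedding}.

We embed $H$ in rounds $i=0,\dots,k-1$. In round $i$, as long as some unembedded vertex $v$ satisfies $|W_i\cap N(x_v)|\geq 2h$, we map $v$ to an unused vertex of $W_i\cap N(x_v)$ in such a way that all lists remain safe. As before, this is possible because fewer than $h$ vertices are in use and at most $\Delta\theta=h$ others are ruled out.

Suppose that some vertex $v$ is never embedded, and let $x$ be its list at the end of round $i$. Then $|W_i\cap N(x)|<2h$. All images chosen up to this point lie in $W_i\subseteq N(t_i)$, so $t_i\in N(x)$. Hence every $\Delta$-tuple starting with the final list of $v$ is blocked at every $i$, and so belongs to $\mathcal{B}$. This contradicts Item 3 of Lemma \ref{lem:safe}. So $G$ contains a copy of $H$.
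\end{proof}

\section{On Conjecture \ref{conj:e-v}}\label{sec:e-v}

We use the following fact from \cite{EFRS}, a proof of which can also be found in \cite{BGS}.

\begin{lemma}[\cite{EFRS}]\label{lem:blocks}
If $H_1,\dots,H_p$ are the biconnected components of a connected graph $H$, then $R(H,K_n)=O\big(\sum_{i=1}^pR(H_i,K_n)\big)$.
\end{lemma}

\begin{proof}[Proof of Corollary \ref{cor:e-v}]
Let $H$ be a connected graph with $e(H)-v(H)\leq\binom{k+1}{2}-2$, and let $d$ be its degeneracy. As $H$ is connected, every non-empty subgraph $H'$ of $H$ satisfies
\begin{equation}\label{eq:excess}
e(H')-v(H')\leq e(H)-v(H)\leq\tbinom{k+1}{2}-2.
\end{equation}
Suppose that $d\leq k/(1200\log k)$. By Lemma \ref{lem:blocks}, and since $R(K_2,K_n)=n$, it suffices to show that $R(H',K_n)=O(n^k)$ for every $2$-connected subgraph $H'$ of $H$. Such a graph has minimum degree at least $2$, and by \eqref{eq:excess},
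\[
\sum_{v\in V(H')}(d_{H'}(v)-2)=2\big(e(H')-v(H')\big)\leq k^2+k-4.
\]
So its maximum degree is at most $k^2+k\leq k^3$. The exponent given by \eqref{eq:explicit} is then at most $160d(3\log k+4)\leq 1120d\log k\leq k$, as required.

Now suppose instead that $H$ is $K_{t,t}$-free. We may assume that $t\geq 2$ and $d\geq 4$. Let $H'$ be a subgraph of $H$ with minimum degree $d$. By \eqref{eq:excess}, we have $d\cdot v(H')/4\leq k^2$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem, $d=O_t(v(H')^{1-1/t})$. Together these give $d=O_t(k^{1-1/(2t-1)})$, which is less than $k/(1200\log k)$ for large $k$.
\end{proof}

\section{Concluding remarks and open problems}
\begin{itemize}
\item The main problem left open is whether $\rho(H)=O(d)$ for every $d$-degenerate graph $H$, or equivalently, whether $\rho(H)=\Theta(m_2(H))$. With $K_{n,n}$ in place of $K_n$ the answer is positive, since $R(H,K_{n,n})=O(n^{d+1})$ by \cite{BGS}. For cliques, Theorem \ref{thm:main} gives nothing better than $O(d^2)$ once $\Delta$ is exponential in $d$.

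\item Vertices of very large degree do no harm if they induce a graph of small chromatic number. Let $H$ be $d$-degenerate, let $\Delta\geq 2$ be any threshold, and let $X$ be the set of vertices of degree larger than $\Delta$. Then
\[
\rho(H)=O\big(d\cdot(\log\Delta+\chi(H[X]))\big).
\]
To see this, restrict the first sum in \eqref{eq:weights} to $u\notin X$. The proof of (a) is unchanged, and that of (b) still applies to the edges of $H-X$. Now split each vertex of $X$ off its level set as a layer of its own, colour these layers by a proper colouring of $H[X]$ with new colours, and apply Lemma \ref{lem:embedding} with the true maximum degree of $H$. This bound contains both the exponent in Theorem \ref{thm:main} and the bound $O(d\cdot\chi(H))$ mentioned in the introduction.

\item By Theorem \ref{thm:max degree} and \cite{Bradac}, the supremum of $\rho(H)$ over graphs of maximum degree $\Delta\geq 2$ lies between $\Delta$ and $2\Delta+1$. Is it true that $R(H,K_n)=O(n^\Delta)$ for all such graphs? This would imply Conjecture \ref{conj:e-v}, by the same induction which is used in \cite{BGS} for $K_{n,n}$.
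\end{itemize}

\end{document}
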